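\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\setlist[enumerate]{label=(\alph*),nosep,leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\mathrm e}
\newcommand{\rd}{\mathrm d}
\newcommand{\wK}{\widetilde K}

\title{A short proof that short-time behavior determines\\
the orders and parameters in multi-term\\
time-fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Yamamoto showed that the behavior near $t=0$ of a solution to a multi-term time-fractional diffusion equation, observed at one point, determines the number of terms, their orders and, up to a common factor, their coefficients. The elliptic part may be non-symmetric, and the initial value or the spatial factor of the source may be unknown. We give a short real-variable proof. An energy estimate shows that the elliptic term is a remainder at the observation point. Since the time operators of two competing equations commute, all their terms can then be compared in a single identity. The proof uses no Laplace transform, no eigenfunctions, no well-posedness theorem and no induction on the terms. It also gives the sharp order of accuracy required of the data.
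\end{abstract}

\noindent\textbf{MSC} 35R30, 35R11

\section{Introduction}\label{sec-intro}

Fix $T>0$ and a smooth bounded domain $\Omega\subset\mathbb R^d$, $d\ge1$. All functions below are real-valued. On $\cD(L):=H^2(\Omega)\cap H_0^1(\Omega)$, consider the possibly non-symmetric operator
\[
Lh:=-\operatorname{div}(\bm a\nabla h)+\bm b\cdot\nabla h+ch.
\]
Our standing assumptions are that $\bm a\in C^1(\overline\Omega;\mathbb R^{d\times d})$ is symmetric and uniformly positive definite, $\bm b\in C^1(\overline\Omega;\mathbb R^d)$ and $c\in C(\overline\Omega)$. Given orders $1>\alpha_1>\cdots>\alpha_m>0$, constants $q_1,\ldots,q_m>0$ and $\rho\in L^1(0,T)$, we study
\begin{equation}\label{eq-u}
\begin{cases}
\sum_{j=1}^m q_j\partial_t^{\alpha_j}u+Lu=\rho(t)f(\bm x) & \text{in }\Omega\times(0,T),\\
u=a & \text{in }\Omega\times\{0\},\\
u=0 & \text{on }\partial\Omega\times(0,T),
\end{cases}
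\end{equation}
where $\partial_t^{\alpha_j}$ is the Caputo derivative.

The recovery of the orders from one observation point goes back, for $m=1$, to Cheng et al.\ \cite{CNYY} and to the asymptotic formulae of Hatano et al.\ \cite{HNWY}. For several terms, Li and Yamamoto \cite{LiY} proved uniqueness by eigenfunction expansion and the Laplace transform. Jin and Kian \cite{JK} treated an unknown medium by the Laplace transform and asymptotic expansion. Liu and Yamamoto \cite{LY} then solved the following problem, in which the data are inexact and $L$ need not be symmetric.

\begin{prob}\label{prob}
Suppose that one of $a,f$ vanishes and the other is unknown, and let $\bm x_0\in\Omega$. To what extent does $u(\bm x_0,t)$, known up to an error $O(t^\nu)$ as $t\downarrow0$, determine $m$, $\alpha_j$ and $q_j$?
\end{prob}

Their proof starts from an exponential bound for $u$ on $(0,\infty)$ and takes the Laplace transform. It approximates the data by generalized eigenfunctions, using Agmon's completeness theorem, and expands the resolvent in eigenprojections and eigennilpotents. The orders are then identified inductively, each by an iterated limit, and a further step identifies $m$. Recently Ashurov and Shamuratov \cite{AS} treated self-adjoint operators and exact weighted data without the Laplace transform. They too identify one term at a time, by repeatedly expanding multinomial Mittag-Leffler functions in an eigenfunction series.

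The length of these two arguments comes from expanding the solution, which depends nonlinearly on the time operator. We work with the equation, which is linear in that operator. For zero initial values and $\rho\equiv1$, the integrated equations for two observations $U=u(\bm x_0,\cdot)$ and $V=v(\bm x_0,\cdot)$, with sources $f$ and $g$, read
\[
KU=f(\bm x_0)\,t+\text{remainder},\qquad \wK V=g(\bm x_0)\,t+\text{remainder}.
\]
Here $K$ and $\wK$ are sums of fractional integrals, so they commute. Apply $\wK$ to the first equation and $K$ to the second, and subtract. If $U-V$ is small, then so is $(f(\bm x_0)\wK-g(\bm x_0)K)\,t$. This is a finite sum of powers of $t$, one for each order, and it can be small enough only if every coefficient vanishes. What remains is to bound the remainders, and one energy estimate does so.

The ingredients have precedents. Semenov and Vasylyeva \cite{SV} read the equation at the observation point to recover the leading order from classical solutions; see also Hulianytskyi et al.\ \cite{HPSV} for further scalar parameters and a nonlocal observation. For $m=1$ and self-adjoint operators, Ashurov and Yamamoto \cite{AY} split the observation into a fractional integral of the source factor and a remainder. Our energy estimate rests on a Hilbert space form of the norm inequality of Vergara and Zacher \cite{VZ}, which we derive by the argument behind Luchko's extremum principle \cite{Lu}. Convolving two relations crosswise is a familiar device in blind channel identification \cite{XLTK}. Our contribution is to combine these ideas into a proof of the full theorem of \cite{LY}.

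Section \ref{sec-prelim} fixes notation and lists the standard facts we use. Section \ref{sec-main} states the theorems, Section \ref{sec-proof} proves them, and Section \ref{sec-rem} comments on the scope of the method.

\section{Preliminaries}\label{sec-prelim}

The letter $C$ stands for positive constants independent of $t$. Asymptotic relations refer to $t\downarrow0$ outside a null set, and $h\sim t^\lambda$ means that $t^{-\lambda}h(t)$ has a finite nonzero limit. Write
\[
(h_1*h_2)(t):=\int_0^t h_1(t-s)h_2(s)\,\rd s,\qquad J^sh:=\frac{t^{s-1}}{\Gamma(s)}*h\quad(s>0),\qquad J:=J^1.
\]
Thus $\partial_t^\alpha h=J^{1-\alpha}h'$ for smooth $h$. The operators $J^s$ commute and have positive kernels, and $J^st^\lambda=\frac{\Gamma(\lambda+1)}{\Gamma(\lambda+s+1)}t^{\lambda+s}$ for $\lambda>-1$. Hence, for $\lambda>-1$,
\begin{equation}\label{eq-power}
h=O(t^\lambda)\ \Longrightarrow\ J^sh=O(t^{\lambda+s}),\qquad
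h\sim t^\lambda\ \Longrightarrow\ J^sh\sim t^{\lambda+s}.
\end{equation}

Let $(\cdot,\cdot)$ be the inner product of $L^2(\Omega)$. By ellipticity, we can fix $\omega>0$ such that $A:=L+\omega$ satisfies $(Ah,h)\ge(h,h)$ on $\cD(L)$. Then $-A$ generates an analytic semigroup with $\|\e^{-sA}\|\le\e^{-s}$. For $\gamma\ge0$, we understand $\cD(L^\gamma)$ as the Hilbert space $\cD(A^\gamma)$ with inner product $(h_1,h_2)_\gamma:=(A^\gamma h_1,A^\gamma h_2)$ and norm $\|\cdot\|_\gamma$. Whenever $L^\gamma$ itself is defined, it has this same domain \cite[Section 3.1]{H}. We put $\|h\|_\gamma:=\infty$ for $h\notin\cD(L^\gamma)$. Closed balls of $\cD(L^\gamma)$ are weakly compact and hence closed in $L^2(\Omega)$, so $\|\cdot\|_\gamma$ is lower semicontinuous on $L^2(\Omega)$.

We use the following textbook facts \cite[Section 2.6]{P}. For $s>0$, the operator $\e^{-sA}$ is bounded from $L^2(\Omega)$ into every $\cD(L^\gamma)$ and commutes with the powers of $A$. For $h\in\cD(L^{\gamma+1})$ and $0\le\theta\le1$,
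\begin{gather}
(Lh,h)_\gamma\ge-\omega\|h\|_\gamma^2,\label{eq-garding}\\
\|h\|_{\gamma+1-\theta}\le C\|h\|_\gamma^\theta\,\|h\|_{\gamma+1}^{1-\theta}.\label{eq-moment}
\end{gather}
These are the positivity of $A$ and the moment inequality, applied to $A^\gamma h$.

As in \cite{LY}, point values are defined through the Sobolev-type embedding
\begin{equation}\label{eq-embed}
\cD(L^\gamma)\subset C(\Omega),\qquad \sup_\Omega|h|\le C\|h\|_\gamma\qquad(\gamma>d/4).
\end{equation}
This needs no additional smoothness of the coefficients. Indeed, $\e^{-sA}$ has a continuous kernel with a Gaussian upper bound \cite{Ar}. Its norm from $L^2(\Omega)$ to the bounded continuous functions is therefore at most $Cs^{-d/4}$ for $s\le1$, and hence at most $C\e^{-s}$ for $s\ge1$. So $A^{-\gamma}=\Gamma(\gamma)^{-1}\int_0^\infty s^{\gamma-1}\e^{-sA}\,\rd s$ converges in that norm.

Finally, set
\[
k(t):=\sum_{j=1}^m\frac{q_j\,t^{-\alpha_j}}{\Gamma(1-\alpha_j)},\qquad Kh:=k*h=\sum_{j=1}^mq_jJ^{1-\alpha_j}h.
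\]
The kernel $k$ is positive and decreasing, and $1/k(t)\le Ct^{\alpha_1}$. We use \eqref{eq-u} only in integrated form: a \emph{solution} is any $u\in L^1(0,T;L^2(\Omega))$ such that
\begin{equation}\label{eq-weak}
Ju(t)\in\cD(L),\qquad K(u-a)+LJu=(J\rho)f\qquad\text{for a.e. }t\in(0,T).
\end{equation}
This class contains the strong solutions, by integration in time. It also contains the solutions of \cite{LY}, since the transformed equation used there, divided by the Laplace variable, is the transform of \eqref{eq-weak}. All further regularity that we need is proved in Lemma \ref{lem-energy}.

\section{Main Results and Examples}\label{sec-main}

We compare \eqref{eq-u} with a second problem
\begin{equation}\label{eq-v}
\begin{cases}
\sum_{j=1}^{m'}r_j\partial_t^{\beta_j}v+Lv=\rho(t)g(\bm x) & \text{in }\Omega\times(0,T),\\
v=b & \text{in }\Omega\times\{0\},\\
v=0 & \text{on }\partial\Omega\times(0,T),
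\end{cases}
\end{equation}
where $1>\beta_1>\cdots>\beta_{m'}>0$ and $r_1,\ldots,r_{m'}>0$. Its counterpart of $K$ is $\wK:=\sum_{j=1}^{m'}r_jJ^{1-\beta_j}$. The main theorem concerns the homogeneous problems.

\begin{thm}[{Liu and Yamamoto \cite[Theorem 3.1]{LY}}]\label{thm-initial}
Let $u,v$ solve \eqref{eq-u}, \eqref{eq-v} with $f=g=0$ and $a,b\in\cD(L^\gamma)$, $\gamma>1+d/4$. Let $\bm x_0\in\Omega$ be a point at which neither $La$ nor $Lb$ vanishes, and put $\kappa:=La(\bm x_0)/Lb(\bm x_0)$. Suppose that
\begin{equation}\label{eq-data}
u(\bm x_0,t)-v(\bm x_0,t)=O(t^\nu)\quad\text{as }t\downarrow0.
\end{equation}
\begin{enumerate}
\item If $\nu>\min\{\alpha_1,\beta_1\}$, then
\begin{equation}\label{eq-first}
\alpha_1=\beta_1,\qquad q_1/r_1=\kappa.
\end{equation}
\item If $a,b\in\cD(L^{1+\gamma})$ and $\nu>2\min\{\alpha_1,\beta_1\}$, then
\begin{equation}\label{eq-all}
m=m',\qquad\alpha_j=\beta_j,\qquad q_j/r_j=\kappa\qquad(j=1,\ldots,m).
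\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}\label{rem-sharp}
In \cite{LY} it is also assumed that $0$ is not an eigenvalue of $L$, which we do not need. Moreover, our proof gives (b) under the weaker condition
\begin{equation}\label{eq-sharp}
\nu>2\min\{\alpha_1,\beta_1\}-\min\{\alpha_m,\beta_{m'}\}.
\end{equation}
The next example shows that equality cannot be allowed here.
\end{rem}

\begin{ex}
Take $\Omega=(0,\pi)$, $L=-\partial_x^2$, $a=b=\sin x$, $f=g=0$ and a small $T$. Let the two time operators be $\partial_t^\alpha+\partial_t^\varepsilon$ and $\partial_t^\alpha$, where $0<\varepsilon<\alpha<1$. Then $u=(1-y(t))\sin x$ and $v=(1-z(t))\sin x$ are solutions if
\[
(I+J^{\alpha-\varepsilon}+J^\alpha)y=J^\alpha1=(I+J^\alpha)z.
\]
Solving by Neumann series gives $y\sim t^\alpha$ and $z-y=(I+J^\alpha)^{-1}J^{\alpha-\varepsilon}y\sim t^{2\alpha-\varepsilon}$. So \eqref{eq-data} holds at every $x_0$ with $\nu=2\alpha-\varepsilon$, although $m\ne m'$.
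\end{ex}

The companion result for the inhomogeneous problems is as follows.

\begin{thm}[{Liu and Yamamoto \cite[Theorem 3.4]{LY}}]\label{thm-source}
Let $u,v$ solve \eqref{eq-u}, \eqref{eq-v} with $a=b=0$ and $f,g\in\cD(L^\gamma)$, $\gamma>d/4$, where $\rho\sim t^\mu$ for some $\mu>-1$. Let $\bm x_0\in\Omega$ be a point at which neither $f$ nor $g$ vanishes, put $\kappa:=f(\bm x_0)/g(\bm x_0)$, and suppose \eqref{eq-data}.
\begin{enumerate}
\item If $\nu-\mu>\min\{\alpha_1,\beta_1\}$, then \eqref{eq-first} holds.
\item If $f,g\in\cD(L^{1+\gamma})$ and $\nu-\mu>2\min\{\alpha_1,\beta_1\}$, then \eqref{eq-all} holds.
\end{enumerate}
\end{thm}

\section{Proofs of Main Results}\label{sec-proof}

We need one estimate. Together with \eqref{eq-embed}, it also shows that the observations in \eqref{eq-data} are well defined and integrable near $t=0$.

\begin{lem}\label{lem-energy}
Let $u$ solve \eqref{eq-u} with $a=0$ and $f\in\cD(L^\gamma)$, $\gamma\ge0$. Choose $t_0\in(0,T)$ so small that $k(t_0)\ge2\omega$. Then $u\in L^1(0,t_0;\cD(L^\gamma))$ and, for $0\le\theta\le1$,
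\[
\|Ju(t)\|_{\gamma+1-\theta}\le C\,t^{\theta\alpha_1}\|f\|_\gamma\,J|\rho|(t)\quad\text{for a.e. }t\in(0,t_0).
\]
\end{lem}

\begin{proof}
We first smooth $u$. Take $0\le\phi_n\in C_0^\infty(0,1/n)$ with integral $1$, and put $w=w_n:=\phi_n*\e^{-A/n}u$. Then $w\in C^1([0,T];\cD(L^{\gamma+1}))$ and $w(0)=0$. Smoothing \eqref{eq-weak} in the same way and differentiating gives
\[
Kw'+Lw=(\phi_n*\rho)\,\e^{-A/n}f.
\]
Let $N:=\|w\|_\gamma$. Fix $t\in(0,t_0]$, and let $\xi:=w(t)/N(t)$, or $\xi:=0$ if $N(t)=0$. The Lipschitz function $y(s):=N(s)-(w(s),\xi)_\gamma$ is nonnegative and vanishes at $s=0$ and $s=t$. In particular $k(t-s)y(s)\to0$ as $s\uparrow t$, and integration by parts yields
\[
(Ky')(t)=\int_0^tk'(t-s)y(s)\,\rd s\le0.
\]
By the equation for $w$ and \eqref{eq-garding}, it follows that
\[
(KN')(t)\le(Kw'(t),\xi)_\gamma\le\|f\|_\gamma|(\phi_n*\rho)(t)|+\omega N(t).
\]
Integrating, and using $N(0)=0$ and $J|\phi_n*\rho|\le J|\rho|$, we get $KN\le\|f\|_\gamma J|\rho|+\omega JN$. On $(0,t_0]$ we have $k\ge2\omega$, so $\omega JN\le\frac12KN$ and therefore $KN\le2\|f\|_\gamma J|\rho|$.

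As $n\to\infty$, $w_n\to u$ in $L^1(0,T;L^2(\Omega))$, and a subsequence converges for a.e.\ $t$. The monotonicity of $k$, the lower semicontinuity of $\|\cdot\|_\gamma$ and Fatou's lemma give
\begin{equation}\label{eq-energy}
k(t)\int_0^t\|u(s)\|_\gamma\,\rd s\le\int_0^tk(t-s)\|u(s)\|_\gamma\,\rd s\le2\|f\|_\gamma J|\rho|(t),\qquad0<t\le t_0.
\end{equation}
Thus $u\in L^1(0,t_0;\cD(L^\gamma))$ and $\|Ju\|_\gamma\le Ct^{\alpha_1}\|f\|_\gamma J|\rho|$, which is the case $\theta=1$. By \eqref{eq-weak} we have $AJu=(J\rho)f-Ku+\omega Ju$, so \eqref{eq-energy} also gives $\|Ju\|_{\gamma+1}\le4\|f\|_\gamma J|\rho|$, which is the case $\theta=0$. The other cases follow from \eqref{eq-moment}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-initial} and \ref{thm-source}]
Step 1 reduces the first theorem to the second, and Steps 2 and 3 prove the second.

\medskip
\textbf{Step 1.} In the setting of Theorem \ref{thm-initial}, the functions $u-a$ and $v-b$ solve the problems with zero initial values, $\rho\equiv1$ and spatial sources $-La,-Lb\in\cD(L^{\gamma-1})$, where $\gamma-1>d/4$. Lemma \ref{lem-energy} with $\theta=1$ and \eqref{eq-embed} show that
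\[
J(u-v)(\bm x_0,t)=(a(\bm x_0)-b(\bm x_0))\,t+o(t).
\]
Since $\nu>0$, \eqref{eq-data} forces $a(\bm x_0)=b(\bm x_0)$. Hence $u-a$ and $v-b$ also satisfy \eqref{eq-data}, and Theorem \ref{thm-initial} follows from Theorem \ref{thm-source} with $\mu=0$ and the same $\kappa$.

\medskip
\textbf{Step 2.} In the setting of Theorem \ref{thm-source}, we have $f,g\in\cD(L^{\eta+\theta})$ for some $\eta>d/4$ and $\theta\in(0,1]$. For (a), take $\theta$ small and $\eta=\gamma-\theta$. For (b), take $\theta=1$ and $\eta=\gamma$. By \eqref{eq-embed} and Lemma \ref{lem-energy}, with $\eta+\theta$ in place of $\gamma$,
\[
|(LJu)(\bm x_0,t)|\le C\|Ju(t)\|_{\eta+1}=O(t^{\mu+1+\theta\alpha_1}),
\]
and likewise for $v$. Put $U:=u(\bm x_0,\cdot)$ and $V:=v(\bm x_0,\cdot)$. Evaluation at $\bm x_0$ is bounded on $\cD(L^\eta)$, so it commutes with the time integrals in \eqref{eq-weak} for small $t$. We obtain
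\begin{equation}\label{eq-scalar}
KU=f(\bm x_0)J\rho+O(t^{\mu+1+\theta\alpha_1}),\qquad
\wK V=g(\bm x_0)J\rho+O(t^{\mu+1+\theta\beta_1}).
\end{equation}

\textbf{Step 3.} Apply $\wK$ to the first relation and $K$ to the second, and subtract. Since $K\wK=\wK K$, \eqref{eq-power} gives
\begin{equation}\label{eq-key}
\bigl(f(\bm x_0)\wK-g(\bm x_0)K\bigr)J\rho
=K\wK(U-V)+O(t^{\mu+2+\theta\alpha_1-\beta_1})+O(t^{\mu+2+\theta\beta_1-\alpha_1}).
\end{equation}
With $S:=\{\alpha_1,\ldots,\alpha_m\}\cup\{\beta_1,\ldots,\beta_{m'}\}$, the left-hand side equals
\[
\sum_{s\in S}D_s\,J^{2-s}\rho,\qquad D_s:=f(\bm x_0)\sum_{j:\,\beta_j=s}r_j-g(\bm x_0)\sum_{i:\,\alpha_i=s}q_i.
\]
For $s\in S$, we have $D_s=0$ exactly when $s=\alpha_i=\beta_j$ and $q_i/r_j=\kappa$ for some $i,j$. Thus \eqref{eq-first} says that $D_{\max S}=0$, and \eqref{eq-all} says that every $D_s$ is zero.

Suppose that some $D_s$ is nonzero, and let $\sigma$ be the largest such $s$. By \eqref{eq-power}, the left-hand side of \eqref{eq-key} is $\sim t^{\mu+2-\sigma}$. Since $\nu>\mu>-1$, \eqref{eq-data} and \eqref{eq-power} give $K\wK(U-V)=O(t^{\nu+2-\alpha_1-\beta_1})$. Comparing exponents in \eqref{eq-key}, we find
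\begin{equation}\label{eq-sigma}
\sigma\le\max\{\alpha_1+\beta_1-(\nu-\mu),\ \ \beta_1-\theta\alpha_1,\ \ \alpha_1-\theta\beta_1\}.
\end{equation}

In (a), all three numbers are less than $\max\{\alpha_1,\beta_1\}=\max S$. Hence $D_{\max S}=0$, which is \eqref{eq-first}.

In (b), we have $\theta=1$, and $\alpha_1=\beta_1$ by (a). Then \eqref{eq-sigma} reads $\sigma\le\max\{2\alpha_1-(\nu-\mu),0\}=0$, which is impossible because $\sigma\in S$. Hence every $D_s$ is zero, which is \eqref{eq-all}.
\end{proof}

The last contradiction needs only $2\alpha_1-(\nu-\mu)<\min S$. Since \eqref{eq-sharp} also implies the hypothesis of (a), this proves Remark \ref{rem-sharp}, as well as its analogue for Theorem \ref{thm-source} with $\nu-\mu$ in place of $\nu$.

\section{Concluding Remarks}\label{sec-rem}

Step 3 sees the differential equations only through the scalar relations \eqref{eq-scalar}, and each of these is derived from one equation alone. The same proof therefore applies when \eqref{eq-u} and \eqref{eq-v} have different elliptic operators, domains and observation points, with the numerator and denominator of $\kappa$ taken from the respective problems. This agrees with the results for unknown operators in \cite{JK,AS}.

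The argument integrates \eqref{eq-data} in time, so it does not address the question raised in \cite{LY} about data given only along a sequence $t_n\downarrow0$. Nor does Lemma \ref{lem-energy} cover $\bm x$-dependent $q_j$, for which $K$ and $L$ no longer commute. Finally, we have not revisited the description in \cite[Theorem 3.5]{LY} of the data that produce identical observations for symmetric $L$. That result is derived there from the two theorems proved above, and its statement is itself spectral.

\end{document}
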